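# Non-abelian Self-Dual Strings from Singular Monopoles and Screened M2-Brane Spikes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Chu–Ko theory of $N_5$ M5-branes and classify its static BPS configurations of parallel self-dual strings in general position. If the scalar field is bounded apart from inverse-square spikes, the solutions correspond one-to-one to singular monopoles with vanishing Higgs field at infinity, together with a covariantly constant vacuum value. A single string has an integer charge vector $\lambda$ at its core and another, $\mu$, at infinity. It exists exactly when $\lambda$ dominates $\mu$. The previously known strings have $\lambda=\mu$ and are sums of abelian ones. Those with $\lambda\ne\mu$ are not, and we give an irreducible example in closed form for every $N_5\ge2$. We obtain a monotonicity formula and a sharp lower bound for the height of the M2-brane spike. When $N_5$ divides $N_2$, the bound is the supergravity profile, including its coefficient, and in the largest family of solutions every M5-brane approaches that profile.

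**Keywords:** M-theory, M-branes, solitons and monopoles

## 1. Introduction

Coincident M5-branes support a six-dimensional (2,0) superconformal theory with no known conventional formulation. Proposed definitions include a light-cone quantum mechanics [1] and five-dimensional super Yang–Mills theory [2]. A more modest aim is to find classical equations whose solitons reproduce the branes of M-theory. The basic test is the self-dual string [3, 4], along which M2-branes end on M5-branes.

Chu and Ko [5] proposed such equations. They couple the two-form to an auxiliary gauge field, which is fixed by an integral constraint. Chu, Ko and Vanichchapongjaroen [6] solved the equations for two M5-branes using the Wu–Yang monopole. Chu and Vanichchapongjaroen [7] extended this to arbitrary $N_5$ and monopole charge. They compared the resulting spike with the blackfold solution of supergravity [8],

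$$X_{\rm bf}=\frac{2\pi l_p^3\,N_2}{N_5\,\rho^2},\tag{1.1}$$

where $\rho$ is the distance from the string. They obtained the same dependence on $N_2$ and $N_5$, with a coefficient differing by a factor $2\pi^{5/2}$. They also asked for solutions with other patterns of symmetry breaking.

The closest later work is that of Chu [9]. He observed that the constraint is a Bogomolny equation, and he reduced the construction of a string to a covariant Laplace problem in a monopole background. This reproduced the earlier solutions. For the 't Hooft–Polyakov monopole it gave only a configuration that is discontinuous across a hyperplane. Which monopoles give strings was left open. As far as we know, every solution of the model with isolated singularities found so far is gauge equivalent to a sum of abelian ones.

In section 2 we answer this question, with no assumption of spherical symmetry and no boundary condition on the auxiliary field. The results are as follows.

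1. A monopole gives a string solution exactly when its Higgs field can be taken to be $O(1/r)$ at the singular points and at infinity. The solution is unique once the vacuum value is chosen (section 2.4).
2. Charge quantization follows from the equations, every pattern of symmetry breaking occurs, and there is no non-trivial bounded solution. For one string we determine all possible charges and their moduli spaces (section 2.5).
3. There are irreducible non-abelian strings, in which the charge at the core is screened at large distance (sections 2.5 and 2.6).
4. Whatever the core charge, the largest family of solutions is the most strongly screened one. It reproduces (1.1) exactly at large distance if $N_5$ divides $N_2$, and up to a computable rounding term otherwise (section 2.7).

Section 3 discusses the limits of these results.

The monopole theory that we use is not new. The relation to invariant instantons is due to Kronheimer [10]. The screening of singular monopoles appears in [11] and the related non-abelian clouds in [12]. The moduli spaces are described in [13, 14, 15]. Other related work includes non-abelian self-dual strings in higher gauge theory [16], which solve different equations, and back-reacted M2–M5 intersections [17, 18].

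## 2. Non-Abelian $U(N_5)$ Self-Dual String Solutions

### 2.1 The equations and the boundary condition

Write $N=N_5$. We use the gauge group $U(N)$, so that the centre of mass of the branes is included. The $SU(N)$ solutions are the traceless ones. Fields are hermitian, with $D_i=\partial_i-i[A_i,\cdot\,]$ and $|\phi|^2={\rm tr}\,\phi^2$. We write ${\rm spec}\,\phi$ for the eigenvalues in non-increasing order.

The equations of [5] are

$$\tilde H_{mn}=\partial_5B_{mn},\qquad F_{mn}=c\int dx^5\,\tilde H_{mn},\qquad m,n=0,\dots,4,\tag{2.1}$$

where $\tilde H$ is the five-dimensional dual of $H=DB$, and $A$ does not depend on $x^5$. Put $x=(x^1,x^2,x^3)$, $y=x^5$, $z=(x,y)$, $r=|x|$ and $\rho=|z|$.

As in [6, 7, 9], the fields are independent of $x^0$ and $x^4$. The non-zero components are $A_i$, $B_{ij}=\epsilon_{ijk}b_k$ and $B_{04}$, which is identified with the scalar $\phi$. We rescale $B$ and $\phi$ to set $c=1/2\pi$. The equations become the BPS equations

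$$D_ib_i=\partial_y\phi,\qquad \partial_yb_i=-D_i\phi,\tag{2.2}$$

and the constraint

$$\tfrac12\epsilon_{ijk}F_{jk}=-\frac1{2\pi}\int_{-\infty}^\infty dy\,D_i\phi .\tag{2.3}$$

The integral need only converge as a principal value. The $04$ component of the constraint requires $\phi(x,\infty)=\phi(x,-\infty)$, which will hold automatically. From (2.2),

$$\Delta_A\phi:=(D_iD_i+\partial_y^2)\phi=0 .\tag{2.4}$$

We call a field satisfying (2.4) $A$-harmonic.

Place strings at finitely many points $z_a=(p_a,y_a)$, and put $r_a=|x-p_a|$ and $\rho_a=|z-z_a|$. By general position we mean that the $p_a$ are distinct. We take $A$ to be a smooth connection on a rank $N$ hermitian bundle over $\mathbb R^3\setminus\{p_a\}$. The fields $b$ and $\phi$ are smooth on the set $\Omega\subset\mathbb R^4$ where all $r_a>0$. Our only boundary condition is

$$|\phi|\le C(1+\sigma),\qquad \sigma:=\sum_a\rho_a^{-2}.\tag{2.5}$$

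Throughout, $C$ denotes a constant that may change from line to line.

The pair $(A,\phi)$ determines $b$ up to a $y$-independent term with vanishing covariant divergence. Such a term does not change $H$, so we identify solutions that differ by it. We also identify gauge equivalent solutions.

Condition (2.5) is automatic when the M2-branes all extend to the same side. Indeed, suppose that $\phi$ is bounded below, and locally bounded away from the $z_a$. Then ${\rm tr}\,\phi$ extends to a harmonic function on $\mathbb R^4\setminus\{z_a\}$ that is bounded below. The theorems of Bôcher and Liouville give ${\rm tr}\,\phi=c_0+\sum_a c_a\rho_a^{-2}$. Now use $0\le\phi+C\le{\rm tr}(\phi+C)$.

### 2.2 Massless singular monopoles

We call $(A,\Phi)$ a *massless monopole* if it is smooth away from the $p_a$ and

$$\tfrac12\epsilon_{ijk}F_{jk}=-D_i\Phi,\qquad |\Phi|\le C\sum_a\frac1{r_a}.\tag{2.6}$$

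The Bianchi identity gives $D_iD_i\Phi=0$. Put $\Lambda_a=2r_a\Phi$ and $\Lambda=2r\Phi$. We claim that there are $\lambda_a,\mu\in\mathbb Z^N$ such that

$$\begin{aligned}{\rm spec}\,\Lambda_a&=\lambda_a+O(r_a),& |D\Lambda_a|&=O(1) &&(r_a\to0),\\ {\rm spec}\,\Lambda&=\mu+O(r^{-1}),& |D\Lambda|&=O(r^{-2})&&(r\to\infty).\end{aligned}\tag{2.7}$$

The first line is known [19]. The following argument gives both lines.

Take $p_a=0$, and work either near $r=0$ or near $r=\infty$. There $\Lambda$ is bounded and satisfies $(D_r^2+r^{-2}D_{S^2}^2)\Lambda=0$. The average $e(r)=\langle|\Lambda|^2\rangle_{S^2}$ therefore obeys

$$e''=2\langle|D\Lambda|^2\rangle_{S^2}.\tag{2.8}$$

So $e$ is bounded and convex. Since $re''=(re'-e)'$, the integral $\int re''dr$ converges at the end in question.

Now lift to an auxiliary $\mathbb R^4$, with coordinate $\xi$, by the Hopf map [10]. The flat metric is $Vdx^2+V^{-1}\eta^2$, where $V=1/2r=|\xi|^{-2}$, $d\eta=-*dV$, and $\eta$ has period $2\pi$ on each fibre. The lifted connection and its curvature are

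$$\tilde A=A-\Lambda\eta,\qquad \tilde F=-V*D\Lambda-D\Lambda\wedge\eta .\tag{2.9}$$

For a suitable orientation $\tilde F$ is anti-self-dual. Also $|\tilde F|^2=2|D\Lambda|^2$, so the action is $4\pi^2\int re''dr<\infty$. By Uhlenbeck's removable singularity theorem [20], $\tilde A$ extends smoothly over $\xi=0$, or over $\xi=\infty$ in $S^4$.

It follows that $|\tilde F|=O(1)$ or $O(|\xi|^{-4})$ respectively, which gives the bounds on $D\Lambda$. The holonomy around a fibre is $\exp(\pm2\pi i\Lambda)$. It tends to the identity as the fibre shrinks to the added point, so the eigenvalues of $\Lambda$ tend to integers. Integrating $D\Lambda$ along rays gives the rates in (2.7).

Let $S_k$ denote the sum of the $k$ largest entries of a vector, or of the $k$ largest eigenvalues of a matrix. We say that $\lambda$ dominates $\mu$, and write $\mu\preceq\lambda$, if

$$S_k(\mu)\le S_k(\lambda)\quad(k<N),\qquad S_N(\mu)=S_N(\lambda).\tag{2.10}$$

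For one singular point, (2.9) is Kronheimer's correspondence. It identifies massless monopoles with $U(1)$-invariant instantons on $\mathbb R^4$ that have weights $\lambda$ at the origin and $\mu$ at infinity.

We quote the classification of these instantons. It follows from Donaldson's theorem [21] and Theorem 5.2 of Braverman and Finkelberg [13]; see [14] for the case of $GL(N)$. The moduli space $\mathcal M^\lambda_\mu$ of such instantons, framed at infinity, is the smooth part of a transversal slice in the affine Grassmannian of $GL(N)$. It is non-empty exactly when $\mu\preceq\lambda$, and then

$$\dim_{\mathbb R}\mathcal M^\lambda_\mu=4\sum_{k=1}^{N-1}\big[S_k(\lambda)-S_k(\mu)\big].\tag{2.11}$$

### 2.3 Estimates for the covariant Laplacian

We need three elementary facts. None of them depends on how singular $A$ is.

**(a) Convexity.** Call a function $f$ on hermitian matrices *admissible* if it is convex, invariant under conjugation and positively homogeneous of degree one. Examples are $|w|$, $\pm{\rm tr}\,w$ and $S_k(w)$. For a smooth, convex, invariant $f$,

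$$\Delta f(w)=f'(w)\cdot\Delta_Aw+f''(w)(D_iw,D_iw)+f''(w)(\partial_yw,\partial_yw).$$

An admissible $f$ can be smoothed with a radial mollifier, which preserves convexity and invariance. Hence $f(w)$ is subharmonic whenever $w$ is $A$-harmonic. For arbitrary $w$ the same argument gives Kato's inequality $\Delta|w|\ge-|\Delta_Aw|$.

**(b) Maximum principle.** Let $U\subset\mathbb R^4$ be open. Let $v$ be subharmonic on $U\cap\Omega$, with $\limsup v\le0$ on $\partial U\cap\Omega$ and at infinity. Suppose that $v$ is locally bounded above away from the $z_a$, and that $v\le o(\rho_a^{-2})$ at each $z_a$. Then $v\le0$.

To see this, apply the ordinary maximum principle to $v-\varepsilon\sum_a(r_a^{-1}+\rho_a^{-2})$ and let $\varepsilon\to0$. The lines $r_a=0$ are polar sets. We will also use the standard consequence that a subharmonic function which is locally bounded above extends across them [22].

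**(c) Derivative along $y$.** Suppose $|w|\le M$ and $|\Delta_Aw|\le K$ on the part of $\Omega$ inside a cube of half-side $d$ centred at $z_0=(x_0,y_0)\in\Omega$. Then

$$|\partial_yw(z_0)|\le 4M/d+Kd/2 .\tag{2.12}$$

Since $A$ is independent of $y$, the odd part $w^-=\frac12[w(x,y_0+s)-w(x,y_0-s)]$ obeys the same two bounds. It vanishes at $s=0$. On the half-cube $0<s<d$, (a) and (b) give

$$|w^-|\le \frac M{d^2}\big(|x-x_0|^2+4ds-3s^2\big)+\frac K2s(d-s),$$

because the right side has Laplacian $-K$ and bounds $|w^-|$ on the boundary. Set $x=x_0$, divide by $s$ and let $s\to0$. This is the reflection argument of [23, §3.4].

We also use ordinary interior elliptic estimates. For $x$ in a compact set avoiding the $p_a$, their constants are independent of $y$. An $A$-harmonic field that is $O(y^{-2})$ therefore has derivatives that are $O(y^{-2})$. This justifies differentiation under all the $y$-integrals below.

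### 2.4 The correspondence between strings and monopoles

**From a string to a monopole.** Let $(A,\phi)$ be a solution obeying (2.5). Exhaust $\Omega$ by smooth, relatively compact domains $\Omega_n$. On each of them the Dirichlet problem for $\Delta_A$ is uniquely solvable, since $-\Delta_A$ is positive.

Let $u_n$ be $A$-harmonic on $\Omega_n$, with boundary values $\phi/(1+\sigma)$. On the boundary, $|u_n|\le C$ and $|\phi-u_n|\le C\sigma$. Since $\sigma$ is harmonic, both inequalities hold inside as well. A subsequence converges, and we obtain

$$\phi=u+\hat\phi,\qquad \Delta_Au=\Delta_A\hat\phi=0,\qquad |u|\le C,\qquad|\hat\phi|\le C\sigma .$$

Taking $K=0$ and $d\to\infty$ in (2.12) gives $\partial_yu=0$. The integral of $D_i\hat\phi$ over $y$ converges absolutely, so (2.3) can converge only if $D_iu=0$. The constraint then says that

$$\Phi=\frac1{2\pi}\int_{-\infty}^\infty dy\,\hat\phi\tag{2.13}$$

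satisfies the Bogomolny equation. The bound $|\hat\phi|\le C\sigma$ gives the bound in (2.6). Thus $(A,\Phi)$ is a massless monopole.

**Uniqueness.** Suppose two solutions have the same $A$, $\Phi$ and $u$. Their difference $w$ is $A$-harmonic, with $|w|\le C\sigma$ and $\int w\,dy=0$. The primitive

$$W=\int_{-\infty}^yw\,dy'=-\int_y^\infty w\,dy'$$

is also $A$-harmonic. For $y\le0$ we have $\int_{-\infty}^y dy'/(r^2+y'^2)\le\pi/2\rho$.

Near the line $r_a=0$, choose the expression for $W$ whose range of integration avoids $y_a$. Since the $p_a$ are distinct, this shows that $W$ is locally bounded away from the $z_a$ and is $O(1/\rho_a)$ at $z_a$. In the same way, $W=O(1/\rho)$ at infinity. By (a) and (b), $W=0$, and so $w=0$.

**From a monopole to a string.** Let $(A,\Phi)$ be any massless monopole. Write $\Lambda/\rho^2=2g\Phi$ with $g=r/\rho^2$. Using $(\partial_r^2+\partial_y^2)g=0$ and $D_iD_i\Phi=0$, one finds

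$$\Delta_A\Big(\frac{\Lambda}{\rho^2}\Big)=\frac{2(y^2-r^2)}{r\rho^4}\,D_r\Lambda,\qquad \frac1{2\pi}\int dy\,\frac\Lambda{\rho^2}=\Phi .\tag{2.14}$$

The same identities hold about each $z_a$.

Take $\phi_0=\sum_a\chi_a\Lambda_a/\rho_a^2$, where $\chi_a$ is a smooth cut-off equal to $1$ near $z_a$ and supported in a small ball. By (2.7) and (2.14),

$$|\Delta_A\phi_0|\le C\sum_a\frac1{r_a\rho_a^{2}}.$$

The positive functions $h_a=4/\rho_a-r_a/\rho_a^2$ satisfy

$$-\Delta h_a=\frac2{r_a\rho_a^2}+\frac{4(\rho_a-r_a)}{\rho_a^4}\ge\frac2{r_a\rho_a^2}.\tag{2.15}$$

Solve $\Delta_Aw_n=-\Delta_A\phi_0$ on $\Omega_n$ with zero boundary values. Kato's inequality and (2.15) give $|w_n|\le C\sum_a h_a$, uniformly in $n$. A subsequence therefore converges to some $w$. The field $\hat\phi=\phi_0+w$ is $A$-harmonic, is locally bounded away from the $z_a$, and vanishes at infinity. Near $z_a$,

$$\hat\phi=\frac{\Lambda_a}{\rho_a^2}+O(\rho_a^{-1}).\tag{2.16}$$

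For any admissible $f$, apply (b) to $f(\hat\phi)-\sum_af(\lambda_a)\rho_a^{-2}$. By (2.7) and (2.16), this function is $O(\rho_a^{-1})$ at $z_a$. Hence

$$f(\hat\phi)\le\sum_a\frac{f(\lambda_a)}{\rho_a^2}.\tag{2.17}$$

In particular $|\hat\phi|\le C\sigma$.

It remains to check the constraint. The field $\Phi'=\frac1{2\pi}\int\hat\phi\,dy$ satisfies $D_iD_i\Phi'=0$ and vanishes at infinity. By (2.16), $\Phi'-\Phi=O(|\log r_a|)$ near $p_a$. The three-dimensional maximum principle, applied to $|\Phi'-\Phi|-\varepsilon\sum_ar_a^{-1}$, gives $\Phi'=\Phi$. Therefore, for any covariantly constant $u$,

$$\phi=u+\hat\phi,\qquad b_i=-D_i\int_{-\infty}^y\hat\phi\,dy'\tag{2.18}$$

solves (2.2) and (2.3). The expression for $b$ is the one used in [9].

We have established the following.

> **Result I.** Solutions of (2.2), (2.3) and (2.5) correspond one-to-one to triples $(A,\Phi,u)$, where $(A,\Phi)$ is a massless monopole and $u$ is hermitian with $D_iu=0$. The correspondence is given by (2.13) and (2.18).

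### 2.5 Charges and symmetry breaking

Equations (2.7) and (2.16) give ${\rm spec}(\rho_a^2\hat\phi)=\lambda_a+O(\rho_a)$. So $\lambda_a$ is the charge at the core of the string, and the equations themselves force it to be integral.

To find the charge at infinity, choose $R>2\max_a|z_a|$ and work in the region $r\ge R$. There $w=\hat\phi-\Lambda/\rho^2$ satisfies $|w|\le C/\rho^2$ and $\int w\,dy=0$. As before, its primitive obeys $|W|\le C/\rho$. Integrating (2.14) over $y$ and using (2.7),

$$\Delta_AW=\frac{2y}{r\rho^2}D_r\Lambda,\qquad|\Delta_AW|\le\frac C{r^3\rho}.$$

Since $-\Delta(r^{-1/2}\rho^{-1})=\frac14r^{-5/2}\rho^{-1}$, (a) and (b) give $|W|\le Cr^{-1/2}\rho^{-1}$. Applying (2.12) with $d=r/4$ then gives $|w|\le Cr^{-3/2}\rho^{-1}$ for $r\ge2R$. Thus

$${\rm spec}(\rho^2\hat\phi)=\mu+O(\rho\, r^{-3/2}).\tag{2.19}$$

The error tends to zero along every ray except the $y$-axis. So $\mu$ is the charge seen at infinity. Taking $f=S_k$ and $f=\pm{\rm tr}$ in (2.17) gives

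$$\mu\preceq\sum_a\lambda_a .$$

The net number of M2-branes is $N_2={\rm tr}\,\mu=\sum_a{\rm tr}\,\lambda_a$.

If all the $\lambda_a$ vanish, (2.17) gives $\hat\phi=0$, and so $F=H=0$. This happens whenever $\phi$ is bounded. It also happens whenever $A$ is smooth on $\mathbb R^3$, because then $D\Phi$, and hence $\Phi$, is bounded near each $p_a$. The non-abelian interaction therefore never smooths out the spike, as [7] anticipated. Moreover, no smooth non-trivial monopole can serve as the auxiliary field. This extends the negative result of [9] for the 't Hooft–Polyakov monopole.

Next consider symmetry breaking. If $u$ is covariantly constant then $[F,u]=0$. So $[\Phi,u]$ is covariantly constant, and since it decays it vanishes. The monopole therefore splits along the eigenspaces of $u$. By uniqueness, so does the string. For any breaking $U(N)\to U(n_1)\times\dots\times U(n_s)$, the solutions are thus exactly the direct sums of $U(n_j)$ solutions with $u=0$, each shifted by a constant.

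It now suffices to treat $u=0$. For a single string at the origin, (2.7) and (2.8) give

$$|\lambda|^2-|\mu|^2=2\int_0^\infty r\,\langle|D\Lambda|^2\rangle_{S^2}\,dr .\tag{2.20}$$

If $\lambda=\mu$, then $D\Lambda=0$. The monopole is then a sum of Dirac monopoles, and $\phi=\Lambda/\rho^2$ is a sum of abelian strings. Conversely, a sum of abelian strings has $\lambda=\mu$. Combining this with the classification quoted in section 2.2, we obtain the second result.

> **Result II.** A single string with $u=0$, core charge $\lambda$ and asymptotic charge $\mu$ exists if and only if both are integral and $\mu\preceq\lambda$. Its framed moduli space is $\mathcal M^\lambda_\mu$, of dimension (2.11). It is a sum of abelian strings if and only if $\lambda=\mu$.

In particular, a string with $\lambda=(1,0,\dots,0)$ is unique and abelian, since this vector dominates only itself.

The solution of [7] has $\hat\phi=-2n\,\hat r^{(n)}\!\cdot\alpha/\rho^2$ in our normalization. Here the $\alpha^j$ generate the $N$-dimensional irreducible representation of $SU(2)$, and $\hat r^{(n)}\!\cdot\alpha$ is covariantly constant. It is the abelian solution with

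$$\lambda=\mu=|n|\,(N-1,N-3,\dots,1-N).$$

Its trace vanishes, and its vacuum value has $N$ distinct eigenvalues. The unbroken group is therefore the maximal torus, rather than the $U(1)\times SU(N-1)$ assumed in the quantization argument of [7]. We do not use that argument.

### 2.6 An explicit screened string

Let $N\ge2$ and $[\alpha^i,\alpha^j]=i\epsilon_{ijk}\alpha^k$, with $\alpha$ irreducible. We use the known "coloured" monopoles [24],

$$A_i=\epsilon_{ijk}\,\alpha^j\,\partial_k\ln P,\qquad \Phi=\alpha^k\partial_k\ln P,\qquad P=1+\sum_a\frac{L_a}{r_a},\quad L_a>0 .\tag{2.21}$$

They satisfy $\frac12\epsilon_{ijk}F_{jk}+D_i\Phi=\alpha^i\nabla^2P/P=0$. Add at each $p_a$ a Dirac monopole of integer charge $q_a$ in the central $U(1)$. The result is a massless monopole with

$$\lambda_a=(q_a+N-1,\,q_a+N-3,\dots,\,q_a-N+1),\qquad \mu=\Big(\sum_aq_a\Big)(1,\dots,1).$$

Result I then gives multi-string solutions for arbitrary $z_a$ in general position.

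For one string the scalar can be found in closed form. Put $\hat x=x/r$ and

$$\phi=\frac q{\rho^2}-2\psi(r,y)\,\hat x\cdot\alpha .\tag{2.22}$$

Equations (2.4) and (2.13) become

$$\Big(\partial_r^2+\partial_y^2-\frac2{(r+L)^2}\Big)(r\psi)=0,\qquad\int dy\;r\psi=\frac{\pi L}{r+L}.$$

The first equation has the solutions $e^{-kr}\big(k+\frac1{r+L}\big)\cos ky$. They come from a Darboux transformation of the kind used in [9]. The superposition

$$r\psi=\int_0^\infty dk\;e^{-kr}\cos ky\;\frac{k+(r+L)^{-1}}{k+L^{-1}}$$

satisfies the second equation too, as one sees from the integrand at $k=0$. With $\zeta=r+iy$, it evaluates to

$$\psi=\frac1{\rho^2}-\frac1{r+L}\,{\rm Re}\int_0^\infty\frac{e^{-s}\,ds}{\zeta+Ls}=\frac1{\rho^2}-\frac{{\rm Re}\big[e^{\zeta/L}E_1(\zeta/L)\big]}{L(r+L)},\tag{2.23}$$

where $E_1$ is the exponential integral.

Since $|\zeta+Ls|\ge\rho$, we have $|\psi-\rho^{-2}|\le1/(L\rho)$. Expanding $1/(\zeta+Ls)$ through order $\zeta^{-3}$ gives $\psi=2Lr/\rho^4+O(L^2/\rho^4)$. Thus (2.5) holds, and

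$$\phi=\begin{cases}\dfrac{q-2\,\hat x\cdot\alpha}{\rho^2}+O\Big(\dfrac1{L\rho}\Big),&\rho\ll L,\\[10pt]\dfrac q{\rho^2}-\dfrac{4L\,x\cdot\alpha}{\rho^4}+O\Big(\dfrac{L^2}{\rho^4}\Big),&\rho\gg L.\end{cases}\tag{2.24}$$

Near the core this is the $n=1$ string of [6, 7], plus a central charge. Beyond the radius $L$ its non-abelian charge is screened, and only a dipole remains.

The traceless part of the curvature spans the irreducible $su(2)$, so the solution is not a direct sum. The function $\psi$ is smooth up to $r=0$ for $y\ne0$, and

$$D_i(\psi\,\hat x\cdot\alpha)=\partial_r\psi\;\hat x^i\,\hat x\cdot\alpha+\frac{\psi}{r+L}\,(\alpha^i-\hat x^i\,\hat x\cdot\alpha).$$

Hence both $\phi$ and $H$ are locally bounded away from the string itself.

### 2.7 The distance-radius relation

To compare with supergravity we need the factor relating $\phi$ to the transverse coordinate $X$. We fix it once, on a single M5-brane, by identifying the minimal solution $\phi=1/\rho^2$ with one M2-brane.

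The balance of tensions reads $2\pi^2\rho^3\,T_5|X'|=T_2$. In the conventions of [8], $T_2=(2\pi)^{-2}l_p^{-3}$ and $T_5=(2\pi)^{-5}l_p^{-6}$. This gives

$$X=2\pi l_p^3\,\phi .\tag{2.25}$$

Diagonal configurations describe independent M5-branes, so the same factor applies for every $N$. No free constant remains.

Consider one string on coincident M5-branes, so that $u=0$, and take $N_2>0$. Applying (2.17) with $f=\pm{\rm tr}$ gives

$$\frac1{N_5}{\rm tr}\,X=X_{\rm bf}$$

at every point. This confirms, within the model, the suggestion of [8] that the blackfold scalar is an average over the branes. The identity only expresses the overall balance of tensions, however. The non-abelian question is whether the individual branes follow the average.

For admissible $f$, the function $f(\phi)$ is subharmonic on $\mathbb R^4\setminus\{0\}$. Its average over $S^3$ is therefore a convex function of $\rho^{-2}$ [22], which vanishes as $\rho\to\infty$. Hence $\rho^2\langle f(\phi)\rangle_{S^3}$ is non-increasing in $\rho$. By (2.16), (2.19) and bounded convergence, it runs from $f(\lambda)$ to $f(\mu)$.

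Apply this to the root-mean-square distance of [7], averaged over the sphere:

$$\mathcal D(\rho)=\Big\langle\sqrt{{\rm tr}X^2/N_5}\,\Big\rangle_{S^3}.$$

We find that $\rho^2\mathcal D$ is non-increasing, with

$$\lim_{\rho\to0}\rho^2\mathcal D=\frac{2\pi l_p^3\,|\lambda|}{\sqrt{N_5}},\qquad\lim_{\rho\to\infty}\rho^2\mathcal D=\frac{2\pi l_p^3\,|\mu|}{\sqrt{N_5}} .\tag{2.26}$$

Write $N_2/N_5=q+\theta$, with $q$ an integer and $0\le\theta<1$. Let $\mu_*$ have $\theta N_5$ entries equal to $q+1$ and the rest equal to $q$.

Every integer vector with sum $N_2$ can be reduced to $\mu_*$ by repeatedly moving one unit from an entry to another entry that is smaller by at least two. Each move strictly lowers the vector in the dominance order and strictly lowers its norm. Three things follow:

- $\mu_*\preceq\lambda$ for every $\lambda$ with sum $N_2$.
- Among the allowed $\mu$, only $\mu_*$ maximizes the dimension (2.11).
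- Only $\mu_*$ minimizes $|\mu|$, and $|\mu_*|^2/N_5=(N_2/N_5)^2+\theta(1-\theta)$.

Suppose further that $\theta=0$ and $\mu=\mu_*$. Then $|\phi-q/\rho^2|$ is subharmonic, and its spherical average is $o(\rho^{-2})$. The mean value inequality on balls of radius $\rho/2$ shows that it is $o(\rho^{-2})$ uniformly in all directions.

In summary, we have the third result.

> **Result III.** For every single string with $u=0$ and $N_2>0$, the function $\rho^2\mathcal D(\rho)$ is non-increasing, and
> $$\mathcal D(\rho)\ \ge\ \frac{2\pi l_p^3}{\rho^2}\sqrt{\frac{N_2^2}{N_5^2}+\theta(1-\theta)} .\tag{2.27}$$
> For every core charge, the bound is attained as $\rho\to\infty$ precisely on the moduli space of largest dimension, $\mathcal M^\lambda_{\mu_*}$. If $N_5$ divides $N_2$, every solution in that space satisfies $X=X_{\rm bf}\,\mathbf 1+o(\rho^{-2})$.

For general $N_2$, the right side of (2.27) exceeds $X_{\rm bf}$ by a fraction of at most $N_5^2/(8N_2^2)$. The comparison is made at large $\rho$, where the blackfold approximation applies.

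As an example, let all $N_2=qN_5$ M2-branes end on the same M5-brane, so that $\lambda=(N_2,0,\dots,0)$. The abelian solution has $\mathcal D=\sqrt{N_5}\,X_{\rm bf}$, which does not match supergravity for $N_5>1$. Result III gives instead a family of dimension $2N_2(N_5-1)$ in which all the M5-branes bend together according to (1.1).

Every member of this family is irreducible. Otherwise one summand would have zero core charge and so be trivial, and $\mu$ would have a zero entry.

## 3. Discussions

We have shown that the self-dual strings of the Chu–Ko model are governed by massless singular monopoles. This classifies them for arbitrary symmetry breaking and derives their charge quantization. It also produces strings that are not sums of abelian ones. The non-abelian interaction leaves the spike singular, but it can redistribute the pull of the M2-branes among the M5-branes. Maximal screening gives the supergravity profile, with a normalization fixed on a single brane.

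A partially screened string has groups of M5-branes with different slopes, given by the distinct entries of $\mu$. Spikes grouped in this way occur in the supergravity solutions of [18]. Those solutions are scale invariant, like our strings with $\lambda=\mu$. It would be interesting to find geometries that interpolate between two such configurations, as (2.23) does in the field theory.

Two cases are not settled here. We have excluded strings that lie on a common line in the $x^5$ direction. For several strings, Result I is complete as a correspondence, but we have shown only that $\mu\preceq\sum_a\lambda_a$ is necessary for existence.

Finally, our results concern the equations (2.1), whose supersymmetric completion and relation to M5-branes remain conjectural. The model singles out $x^5$, and the dipole in (2.24) preserves only an $SO(3)$ subgroup of the transverse rotations. Whether these new moduli survive in a covariant theory would be a sharp test of the proposal.

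## References

1. O. Aharony, M. Berkooz, S. Kachru, N. Seiberg and E. Silverstein, arXiv:hep-th/9707079.
2. M. R. Douglas, arXiv:1012.2880; N. Lambert, C. Papageorgakis and M. Schmidt-Sommerfeld, arXiv:1012.2882.
3. M. Perry and J. H. Schwarz, arXiv:hep-th/9611065.
4. P. S. Howe, N. D. Lambert and P. C. West, *The self-dual string soliton*, arXiv:hep-th/9709014.
5. C.-S. Chu and S.-L. Ko, *Non-abelian action for multiple five-branes with self-dual tensors*, arXiv:1203.4224.
6. C.-S. Chu, S.-L. Ko and P. Vanichchapongjaroen, *Non-abelian self-dual string solutions*, arXiv:1207.1095.
7. C.-S. Chu and P. Vanichchapongjaroen, *Non-abelian self-dual string and M2-M5 branes intersection in supergravity*, arXiv:1304.4322.
8. V. Niarchos and K. Siampos, *M2-M5 blackfold funnels*, arXiv:1205.1535.
9. C.-S. Chu, *Non-abelian self-dual strings in six dimensions from four dimensional 1/2-BPS monopoles*, arXiv:1310.7710.
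10. P. B. Kronheimer, *Monopoles and Taub-NUT metrics*, M.Sc. thesis, Oxford (1985).
11. A. Kapustin and E. Witten, *Electric-magnetic duality and the geometric Langlands program*, arXiv:hep-th/0604151.
12. K. Lee, E. J. Weinberg and P. Yi, arXiv:hep-th/9605229.
13. A. Braverman and M. Finkelberg, *Pursuing the double affine Grassmannian I*, arXiv:0711.2083.
14. I. Mirković and M. Vybornov, with an appendix by V. Krylov, *Comparison of quiver varieties, loop Grassmannians and nilpotent cones in type A*, arXiv:1905.01810.
15. T. D. Brennan, A. Dey and G. W. Moore, *On 't Hooft defects, monopole bubbling and supersymmetric quantum mechanics*, arXiv:1801.01986.
16. C. Saemann and L. Schmidt, arXiv:1705.02353; D. Rist, C. Saemann and M. Wolf, arXiv:2203.00092.
17. O. Lunin, *Strings ending on branes from supergravity*, arXiv:0706.3396.
18. I. Bena, S. Chakraborty, D. Toulikas and N. P. Warner, *The M2-M5 mohawk*, arXiv:2407.01665.
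19. T. Mochizuki and M. Yoshino, *Some characterizations of Dirac type singularity of monopoles*, arXiv:1702.06268.
20. K. Uhlenbeck, *Removable singularities in Yang–Mills fields*, Commun. Math. Phys. **83** (1982) 11.
21. S. K. Donaldson, *Instantons and geometric invariant theory*, Commun. Math. Phys. **93** (1984) 453.
22. D. H. Armitage and S. J. Gardiner, *Classical Potential Theory*, Springer (2001), chapters 3 and 5.
23. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer (2001).
24. P. Meessen, T. Ortín and P. F. Ramírez, *Dyonic black holes at arbitrary locations*, arXiv:1707.03846.
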